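\documentclass[11pt]{amsart}
\usepackage[textheight=615pt, textwidth=380pt, hmarginratio={1:1}]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\IZ}{\mathbb Z}
\newcommand{\IR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title[Diagonal $F$-regularity of cones over flag varieties]{Diagonal $F$-regularity of Cones over Flag Varieties}
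\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring of prime characteristic is diagonally $F$-regular if it has enough Frobenius splittings that lift to its tensor powers compatibly with the diagonal. We prove that the Cox ring of every flag variety $G/P$ is diagonally $F$-regular, in all prime characteristics. The cone over $G/P$ attached to a dominant weight has this property exactly when the weight is a sum of distinct fundamental weights. Both results follow from a polyhedral criterion for normal affine horospherical varieties. As a consequence, the containment $\fp^{(hn)}\subset\fp^n$ for primes of height $h$, known for regular rings, holds in any characteristic in the homogeneous coordinate rings of Grassmannians of all Lie types. We also determine all cones over flag varieties for which it holds.
\end{abstract}

\maketitle

\section{Introduction}

A basic feature of regular rings is that symbolic and ordinary powers of ideals can be compared uniformly. If $\fp$ is a prime of height $h$ in a regular ring containing a field, then
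\begin{equation}\label{E:ELS}
\fp^{(hn)}\subset\fp^n\qquad\text{for all }n\ge1.
\end{equation}
This was proved by Ein, Lazarsfeld and Smith \cite{ELS} for smooth complex varieties, and by Hochster and Huneke \cite{HH} in general. In a singular ring \eqref{E:ELS} can fail. Containments with $h$ replaced by a constant depending on the ring are known for isolated singularities \cite{HKV} and for strongly $F$-regular rings \cite{Pol}. Smolkin \cite{Smo2} obtained the constant $2h$ for strongly $F$-regular rings that are diagonally $F$-split.

Carvajal-Rojas and Smolkin \cite{CRS} introduced a class of singular rings in which \eqref{E:ELS} holds unchanged, the \emph{diagonally $F$-regular} rings. Their definition requires Frobenius splittings of $R^{\otimes n}$ compatible with the diagonal for every $n$, and deciding which rings satisfy it has proved difficult. It was verified in \cite{CRS} for the cone over a product of two projective spaces. Page, Smolkin and Tucker \cite{PST} verified it for a class of Hibi rings, and found a Hibi ring for which it fails. To our knowledge, the singular examples in the literature are all toric, and the question was open even for the Pl\"ucker cones over Grassmannians.

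In this paper we settle the question for all cones over flag varieties, and more generally for normal affine horospherical varieties. We now state the results.

Let $G$ be a simply connected semisimple group over an algebraically closed field $k$, with Borel subgroup $B$ and weight lattice $\Lambda$. For $\lambda\in\Lambda$, let $L_\lambda$ be the corresponding line bundle on $G/B$, and put
\[
A_\lambda:=H^0(G/B,L_\lambda),\qquad A:=\bigoplus_{\lambda\in\Lambda}A_\lambda .
\]
For a nonzero dominant weight $\lambda$, the ring $R(\lambda):=\bigoplus_{m\ge0}A_{m\lambda}$ is the homogeneous coordinate ring of a flag variety $G/P$ embedded by $L_\lambda$. The Cox ring of $G/P$ is the sum of the $A_\lambda$ over $\lambda\in\operatorname{Pic}(G/P)$. Our first result is the following; see Corollaries~\ref{cor:cox} and~\ref{cor:cones}.

\begin{thm}[Diagonal $F$-regularity]\label{intro:cones}
Assume that $k$ has characteristic $p>0$.
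\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The Cox ring of every flag variety $G/P$ is diagonally $F$-regular.
\item The ring $R(\lambda)$ is diagonally $F$-regular if and only if $\lambda$ is a sum of distinct fundamental weights. For all other $\lambda$, it is not even $2$-diagonally $F$-regular.
\end{enumerate}
\end{thm}

There is no restriction on $p$ or on the Lie type. Part (b) covers Grassmannians, Lagrangian Grassmannians, spinor varieties, smooth quadrics of dimension at least two, and complete flag varieties, each in its minimal embedding. It also covers arbitrary Segre products of these. The Segre product of two projective spaces is the case treated in \cite{CRS}.

The application to symbolic powers holds in characteristic zero as well; see Theorem~\ref{thm:symbolic} and Proposition~\ref{prop:failure}.

\begin{thm}[Symbolic Powers]\label{intro:symbolic}
Let $k$ have any characteristic. Let $R$ be the Cox ring of a flag variety, or the ring $R(\lambda)$ for a sum $\lambda$ of distinct fundamental weights. If $J\subset R$ is a nonzero radical ideal whose minimal primes have height at most $h$, then
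\[
J^{(hn)}\subset J^n\qquad\text{for all }n\ge1 .
\]
For every other nonzero dominant weight $\lambda$, the containment \eqref{E:ELS} fails for some prime of $R(\lambda)$.
\end{thm}

We deduce both theorems from a criterion for a larger class of rings. Fix a lattice $M$, a homomorphism $M\to\Lambda$ written $m\mapsto\bar m$, and a full-dimensional rational polyhedral cone $C\subset M_\IR$ whose lattice points map to dominant weights. Set
\begin{equation}\label{E:defR}
R:=\bigoplus_{m\in C\cap M}A_{\bar m}\,t^m\ \subset\ A\otimes_k k[M].
\end{equation}
In characteristic zero, these are the coordinate rings of the normal affine horospherical varieties studied by Vinberg and Popov \cite{VP}. Let $\cV$ be the set of linear forms consisting of the primitive inward normals to the facets of $C$ and the forms $m\mapsto\langle\bar m,\alpha^\vee\rangle$, for $\alpha$ a simple root. Consider the open polyhedron
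\begin{equation}\label{E:defPi}
\Pi:=\{u\in M_\IR\mid v(u)>-1\text{ for all }v\in\cV\}.
\end{equation}

\begin{thm}[Rounding Criterion]\label{intro:criterion}
Assume that $k$ has characteristic $p>0$, and let $n\ge2$. The ring \eqref{E:defR} is $n$-diagonally $F$-regular if and only if the following holds: for all $u_1,\dots,u_n\in M_\IR$ with sum zero, there are $u_j'\in\Pi\cap(u_j+M)$ with sum zero.
\end{thm}

This is Theorem~\ref{thm:criterion} below. In particular, the answer does not depend on $p$. When $G$ is trivial, the ring $R$ is toric, and criteria of this kind are due to Payne \cite{Pay}, to Smolkin \cite{Smo1}, and to Page, Smolkin and Tucker \cite{PST}. Their proofs use the decomposition of the Frobenius pushforward of a toric ring into modules of rank one, which is not available for general $G$.

Our substitute is a factorization of the Frobenius trace. Let $q$ be a power of $p$, let $\rho$ be the sum of the fundamental weights, and put $\zeta:=(q-1)\rho$. Write $\lambda\succeq\mu$ if $\lambda-\mu$ is dominant. The trace of Frobenius on $G/B$ induces a map $\Phi:A\to A$ sending $A_{2\zeta+q\mu}$ to $A_\mu$; see \S\ref{sec:trace}.

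\begin{thm}[Factorization]\label{intro:factor}
Let $\epsilon_1,\dots,\epsilon_n\succeq-\zeta$ be weights whose sum $\epsilon$ also satisfies $\epsilon\succeq-\zeta$, and let $f\in A_{2\zeta+\epsilon}$. There are finitely many $g_{rj}\in A_{2\zeta+\epsilon_j}$ such that
\[
\Phi(fx_1\cdots x_n)=\sum_r\Phi(g_{r1}x_1)\cdots\Phi(g_{rn}x_n)
\]
whenever each $x_j$ is homogeneous of weight congruent to $-\epsilon_j$ modulo $q\Lambda$.
\end{thm}

See Theorem~\ref{thm:factor}. The essential point is that the condition on $\epsilon$ does not depend on $n$. The proof uses a pair of dual bases of the Steinberg module $A_\zeta$, together with a theorem of Andersen \cite{And} and Haboush \cite{Hab}. The self-duality of the Steinberg module is a standard tool for splitting the diagonal of $G/B\times G/B$; see Lauritzen and Thomsen \cite{LT} and \cite[\S2.3]{BK}. For a cone one must treat all classes of weights modulo $q$ at once. We do so by splitting off one variable $x_j$ at a time. Each step removes from $f$ a factor of weight at most $\zeta$, and the dual bases return a factor of weight exactly $\zeta$. The step can therefore be repeated indefinitely.

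\smallskip
\emph{Conventions.} The field $k$ is algebraically closed. In Sections~\ref{sec:frob}--\ref{sec:criterion} it has characteristic $p>0$, and $q=p^e$ with $e\ge1$. Parabolic subgroups are reduced. The letter $F$ denotes the absolute Frobenius morphism.

\section{Frobenius Maps and the Diagonal}\label{sec:frob}

Let $R$ be a finitely generated $k$-domain. An additive map $\phi:R\to R$ is \emph{$q^{-1}$-linear} if $\phi(a^qx)=a\phi(x)$ for all $a,x\in R$. These maps form the module $\cC_q(R)=\Hom_R(F^e_*R,R)$. Each of them extends uniquely to any localization of $R$, by the rule $\phi(x/a^q)=\phi(x)/a$.

We recall the definitions of \cite{CRS}. Let $\delta:R^{\otimes n}\to R$ be the multiplication map, where the tensor product is taken over $k$.

\begin{defn}
Let $\cD^{(n)}_q(R)$ be the set of $\phi\in\cC_q(R)$ for which there is $\hat\phi\in\cC_q(R^{\otimes n})$ with $\delta\circ\hat\phi=\phi\circ\delta$. The ring $R$ is \emph{$n$-diagonally $F$-regular} if for every nonzero $c\in R$ there are $q$ and $\phi\in\cD^{(n)}_q(R)$ with $\phi(c)=1$. It is \emph{diagonally $F$-regular} if this holds for all $n$.
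\end{defn}

Since $k$ is perfect, $F^e_*(R^{\otimes n})=(F^e_*R)^{\otimes n}$. Since $F^e_*R$ is a finitely presented $R$-module, every element of $\cC_q(R^{\otimes n})$ is then a finite sum of tensor products of elements of $\cC_q(R)$. Thus $\phi\in\cD_q^{(n)}(R)$ if and only if there are finitely many $\psi_{rj}\in\cC_q(R)$ such that
\begin{equation}\label{E:product}
\phi(x_1\cdots x_n)=\sum_r\psi_{r1}(x_1)\cdots\psi_{rn}(x_n)\qquad\text{for all }x_1,\dots,x_n\in R .
\end{equation}
We use this description throughout.

\begin{lemma}\label{lemma:iterate}
If $\phi(c)=1$ for some $\phi\in\cD_q^{(n)}(R)$, then for every $i\ge1$ there is $\phi_i\in\cD^{(n)}_{q^i}(R)$ with $\phi_i(c)=1$.
\end{lemma}
\begin{proof}
The map $\theta(x):=\phi(cx)$ satisfies an identity of the form \eqref{E:product}, and $\theta(1)=1$. Substituting one such identity into another shows that they are preserved under composition. Take $\phi_i=\theta^{i-1}\circ\phi$.
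\end{proof}

Suppose that $R$ is graded by a lattice $M$. We say that $\phi\in\cC_q(R)$ has \emph{degree} $m\in M$ if $\phi(R_l)\subset R_{(l+m)/q}$ for all $l\in M$, where the right side is zero when $l+m\notin qM$. Since $R$ is a finite graded module over its subring of $q$-th powers, every element of $\cC_q(R)$ is a finite sum of homogeneous components.

\begin{lemma}\label{lemma:homog}
The component of degree $m$ of an element of $\cD_q^{(n)}(R)$ satisfies an identity \eqref{E:product} in which, for each $r$, the maps $\psi_{r1},\dots,\psi_{rn}$ are homogeneous with degrees adding up to $m$.
\end{lemma}
\begin{proof}
Expand all maps in \eqref{E:product} into homogeneous components. Take $x_j\in R_{l_j}$, and compare the terms of degree $(l_1+\dots+l_n+m)/q$.
\end{proof}

\section{Flag Varieties and Horospherical Varieties}\label{sec:prelim}

In this section we collect the facts about flag varieties that we need, and we describe the $q^{-1}$-linear maps on the rings \eqref{E:defR}. Our general references are \cite{BK} and \cite{Jan}.

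\subsection{Line bundles and the Frobenius trace}\label{sec:trace}
Let $X=G/B$. We normalize the line bundles so that $A_\lambda\ne0$ exactly when $\lambda$ is dominant. Then $\omega_X=L_{-2\rho}$. The ring $A$ is a domain, since it is a subring of $k[G]$. Recall that $\zeta=(q-1)\rho$. A weight $\nu$ is \emph{restricted} if $0\preceq\nu\preceq\zeta$. Every weight can be written uniquely as $\nu+q\mu$ with $\nu$ restricted, and it is dominant if and only if $\mu$ is dominant.

Part (a) of the next theorem is due to Ramanan and Ramanathan \cite{RR}; see also \cite[\S3.1]{BK}. Part (b) is due to Andersen \cite{And} and Haboush \cite{Hab}; see also \cite[II.3.19]{Jan}.

\begin{thm}\label{thm:known}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For dominant $\lambda$ and $\mu$, the multiplication $A_\lambda\otimes A_\mu\to A_{\lambda+\mu}$ is surjective.
\item The vector bundle $F^e_*L_\zeta$ is trivial. Equivalently, every basis of $A_\zeta$ is a global frame for it.
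\end{enumerate}
\end{thm}

Since $\omega_X^{1-q}=L_{2\zeta}$, the trace of Frobenius is a morphism $\Tr:F^e_*L_{2\zeta}\to\cO_X$. Duality for the finite morphism $F^e$ gives, for each $\lambda\in\Lambda$, a bijection
\begin{equation}\label{E:duality}
A_{2\zeta-\lambda}\longrightarrow\Hom_{\cO_X}(F^e_*L_\lambda,\cO_X),\qquad f\longmapsto\big(x\mapsto\Tr(fx)\big);
\end{equation}
see \cite[\S1.3]{BK}. Tensoring $\Tr$ with $L_\mu$ and using the projection formula, we obtain maps
\[
\Phi:A_{2\zeta+q\mu}\longrightarrow A_\mu\qquad(\mu\in\Lambda).
\]
We extend $\Phi$ by zero on the remaining graded pieces. The result is an element $\Phi\in\cC_q(A)$.

\subsection{Horospherical rings}\label{sec:horo}
For the rest of this section, $R$ and $\Pi$ are as in \eqref{E:defR} and \eqref{E:defPi}. The ring $R$ is an $M$-graded domain. It is finitely generated, by Gordan's lemma and Theorem~\ref{thm:known}(a). The forms in $\cV$ are integral on $M$ and nonnegative on $C$, and they include the facet normals. Hence
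\begin{equation}\label{E:PiC}
\Pi+C=\Pi,\qquad \Pi\cap M=C\cap M .
\end{equation}
Also, $\bar m\succeq-\zeta$ for every $m\in q\Pi\cap M$.

For $m\in q\Pi\cap M$ and $f\in A_{2\zeta+\bar m}$, define
\begin{equation}\label{E:phifm}
\phi_{f,m}(xt^l):=
\begin{cases}
\Phi(fx)\,t^{(l+m)/q}&\text{if }l+m\in qM,\\
0&\text{otherwise,}
\end{cases}
\end{equation}
where $l\in C\cap M$ and $x\in A_{\bar l}$. In the first case $(l+m)/q\in C$, by \eqref{E:PiC}. Thus $\phi_{f,m}$ is an element of $\cC_q(R)$ of degree $m$.

We also need to pass in the other direction, from maps on $R$ to maps on a Cox ring. Let $I$ be the set of simple roots $\alpha$ for which $m\mapsto\langle\bar m,\alpha^\vee\rangle$ is nonzero. Let $\Lambda_I$ be the span of the corresponding fundamental weights, and put $A^I:=\bigoplus_{\lambda\in\Lambda_I}A_\lambda$.

\begin{lemma}\label{lemma:extend}
Let $\psi\in\cC_q(R)$ have degree $m$. There is $\tilde\psi\in\cC_q(A^I)$ of degree $\bar m$ such that
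\[
\psi(xt^l)=\tilde\psi(x)\,t^{(l+m)/q}\quad\text{in }A\otimes k[M]
\]
for all $l\in C\cap M$ with $l+m\in qM$, and all $x\in A_{\bar l}$.
\end{lemma}
\begin{proof}
Let $Y=G/P$ be the flag variety with Picard group $\Lambda_I$, so that $A_\lambda=H^0(Y,L_\lambda)$ for $\lambda\in\Lambda_I$. Choose $w\in M$ in the interior of $C$. Then $\langle\bar w,\alpha^\vee\rangle>0$ for all $\alpha\in I$, so $L_{\bar w}$ is ample and globally generated on $Y$. The affine open sets $Y_s=\{s\ne0\}$, for $0\ne s\in A_{\bar w}$, cover $Y$. For any $l\in M$ we have $l+Nw\in C$ when $N\gg0$, and therefore
\[
R[(st^w)^{-1}]=\bigoplus_{l\in M}H^0(Y_s,L_{\bar l})\,t^l .
\]
Extend $\psi$ to the fraction field of $R$. The extension preserves each of these localizations, and has degree $m$ on them. Its restrictions to the pieces of degree $-m$ glue to a morphism $\psi_0:F^e_*L_{-\bar m}\to\cO_Y$.

For $\mu\in\Lambda_I$, let $\tilde\psi:A_{q\mu-\bar m}\to A_\mu$ be induced by $\psi_0\otimes L_\mu$. Extend $\tilde\psi$ by zero on the other graded pieces of $A^I$. This map is $q^{-1}$-linear of degree $\bar m$.

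Finally, let $l=ql'-m$ and $x\in A_{\bar l}$. Choose a nonzero rational section $a$ of $L_{\bar l'}$ on $Y$, and write $x=a^qx_0$ with $x_0$ a rational section of $L_{-\bar m}$. Then
\[
\psi(xt^l)=\psi\big((at^{l'})^q\,x_0t^{-m}\big)=a\,\psi_0(x_0)\,t^{l'}=\tilde\psi(x)\,t^{l'}.\qedhere
\]
\end{proof}

\section{Dual Bases and Factorization}\label{sec:factor}

In this section we fix $q$ and work in the ring $A$. We first construct dual bases of $A_\zeta$ and use them to split off one factor from the argument of $\Phi$. Iterating this step proves Theorem~\ref{intro:factor}.

\subsection{Dual bases of the Steinberg module}

\begin{lemma}\label{lemma:dual}
Let $\{b_s\}$ be a basis of $A_\zeta$. There are $b_s^*\in A_\zeta$ with $\Phi(b_s^*b_{s'})=\delta_{s,s'}$. For every $\mu\in\Lambda$ and every $y\in A_{\zeta+q\mu}$, we have
\begin{equation}\label{E:reproduce}
y=\sum_sb_s\,\Phi(b_s^*y)^q .
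\end{equation}
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:known}(b), the $b_s$ form a global frame of $F^e_*L_\zeta$. Applying \eqref{E:duality} with $\lambda=\zeta$ to the dual frame gives the elements $b_s^*$. Since $F^e_*L_{\zeta+q\mu}=F^e_*L_\zeta\otimes L_\mu$, we can write $y=\sum_sb_sa_s^q$ with $a_s\in A_\mu$. Then $\Phi(b_s^*y)=a_s$.
\end{proof}

\begin{example}
For $G=SL_2$ we have $A=k[x,y]$. With a suitable normalization, $\Phi$ sends $x^{q-1}y^{q-1}$ to $1$ and kills the other monomials $x^iy^j$ with $0\le i,j<q$. One may take $b_s=x^sy^{q-1-s}$ and $b^*_s=x^{q-1-s}y^s$, for $0\le s<q$. For $G=SL_3$, the ring $A$ is a singular quadric hypersurface in six variables, so it is not free over its subring of $q$-th powers. Lemma~\ref{lemma:dual} says that its part in weights congruent to $\zeta$ is nevertheless free.
\end{example}

\subsection{Factorization of the trace}

\begin{prop}\label{prop:step}
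Let $\eta\succeq\zeta$, let $f\in A_\eta$, and let $\nu$ be a restricted weight. There are finitely many $f_r\in A_{\eta+\zeta-\nu}$ and $g_r\in A_{\zeta+\nu}$ such that
\[
\Phi(fxy)=\sum_r\Phi(f_rx)\,\Phi(g_ry)
\]
for all $x\in A$ and all homogeneous $y$ of weight congruent to $\zeta-\nu$ modulo $q\Lambda$.
\end{prop}
\begin{proof}
The weight $\eta-\nu$ is dominant. By Theorem~\ref{thm:known}(a), we can write $f=\sum_if_i'f_i''$ with $f_i'\in A_{\eta-\nu}$ and $f_i''\in A_\nu$. The weight of $f_i''y$ is congruent to $\zeta$, so \eqref{E:reproduce} gives
\[
fxy=\sum_{i,s}f_i'b_sx\cdot\Phi(b_s^*f_i''y)^q .
\]
Applying $\Phi$, we obtain
\[
\Phi(fxy)=\sum_{i,s}\Phi(f_i'b_s\,x)\,\Phi(b_s^*f_i''\,y).
\]
The elements $f_i'b_s$ and $b_s^*f_i''$ have the required weights, and they do not depend on $x$ or $y$.
\end{proof}

Since $\eta+\zeta-\nu\succeq\eta\succeq\zeta$, the elements $f_r$ again satisfy the hypothesis of the proposition.

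\begin{thm}[Factorization]\label{thm:factor}
Let $\epsilon_1,\dots,\epsilon_n\succeq-\zeta$, assume that $\epsilon:=\sum_j\epsilon_j\succeq-\zeta$, and let $f\in A_{2\zeta+\epsilon}$. There are finitely many $g_{rj}\in A_{2\zeta+\epsilon_j}$ such that
\[
\Phi(fx_1\cdots x_n)=\sum_r\prod_{j=1}^n\Phi(g_{rj}x_j)
\]
for all homogeneous $x_j$ of weight congruent to $-\epsilon_j$ modulo $q\Lambda$.
\end{thm}
\begin{proof}
For $j\ge2$, write $\zeta+\epsilon_j=\nu_j+q\mu_j$ with $\nu_j$ restricted. The weight $\mu_j$ is dominant, and the weight of $x_j$ is congruent to $\zeta-\nu_j$. Since $2\zeta+\epsilon\succeq\zeta$, we may apply Proposition~\ref{prop:step} repeatedly to split off $x_n,x_{n-1},\dots,x_2$. This expresses $\Phi(fx_1\cdots x_n)$ as a finite sum of terms
\begin{equation}\label{E:term}
\Phi(f'x_1)\prod_{j\ge2}\Phi(g_j'x_j),
\end{equation}
where $f'$ and $g_j'$ do not depend on $x_1,\dots,x_n$. Here $g_j'\in A_{\zeta+\nu_j}$, and $f'$ has weight
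\[
2\zeta+\epsilon+\sum_{j\ge2}(\zeta-\nu_j)=(\zeta+\epsilon_1)+(\zeta+q\mu),\qquad\text{where }\mu:=\sum_{j\ge2}\mu_j .
\]

It remains to redistribute the weight $q\mu$. Both weights in parentheses on the right are dominant, so $f'$ is a sum of products of an element of $A_{\zeta+\epsilon_1}$ and an element of $A_{\zeta+q\mu}$. By \eqref{E:reproduce}, the latter is a sum of elements $b_sa^q$ with $a\in A_\mu$. By Theorem~\ref{thm:known}(a), each $a$ is a sum of products $a_2\cdots a_n$ with $a_j\in A_{\mu_j}$. Since $q$-th powers are additive, $f'$ is a sum of elements
\[
g\,(a_2\cdots a_n)^q,\qquad g\in A_{2\zeta+\epsilon_1},\quad a_j\in A_{\mu_j}.
\]
For $f'$ of this form, the term \eqref{E:term} equals
\[
\Phi(gx_1)\prod_{j\ge2}a_j\Phi(g_j'x_j)=\Phi(gx_1)\prod_{j\ge2}\Phi(a_j^qg_j'x_j).
\]
The element $a_j^qg_j'$ has weight $\zeta+\nu_j+q\mu_j=2\zeta+\epsilon_j$, as required.
\end{proof}

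\section{Diagonal $F$-regularity}\label{sec:criterion}

Throughout this section, $R$ and $\Pi$ are as in \eqref{E:defR} and \eqref{E:defPi}, and $n\ge2$. We first give a criterion for a fixed $q$ and a fixed homogeneous element $c$. We then let $q$ grow, and specialize to Cox rings and cones.

\subsection{The criterion for fixed $q$}

\begin{thm}\label{thm:level}
Let $l\in C\cap M$ satisfy $\bar l\preceq\zeta$, and let $c$ be a nonzero element of $R_l$. The following are equivalent.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item There is $\phi\in\cD^{(n)}_q(R)$ with $\phi(c)=1$.
\item There is $\phi\in\cD^{(n)}_q(R)$ of degree $-l$ with $\phi(c)=1$.
\item For all $m_1,\dots,m_n\in M$ with sum $-l$, there are $m_j'\in q\Pi\cap(m_j+qM)$ with sum $-l$.
\end{enumerate}
\end{thm}
\begin{proof}
Conditions (a) and (b) are equivalent by Lemma~\ref{lemma:homog}. Write $c=c_0t^l$ with $c_0\in A_{\bar l}$.

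\smallskip
\emph{(c) implies (b).} Apply (c) to the tuple $(-l,0,\dots,0)$. For $j\ge2$ we get $m_j'/q\in\Pi\cap M\subset C$, and so $-l\in q\Pi$ by \eqref{E:PiC}. Choose a nonzero $g\in A_{\zeta-\bar l}$. Then $gc_0$ is a nonzero element of $A_\zeta$. By Lemma~\ref{lemma:dual}, there is $b\in A_\zeta$ with $\Phi(bgc_0)=1$. Put $f=bg\in A_{2\zeta-\bar l}$, and let $\phi=\phi_{f,-l}$ as in \eqref{E:phifm}. This map has degree $-l$, and $\phi(c)=1$.

Let $\Sigma$ be the finite set of tuples in $(M/qM)^n$ whose sum is the class of $-l$. By (c), each $\sigma\in\Sigma$ has representatives $m_1^\sigma,\dots,m_n^\sigma\in q\Pi\cap M$ with sum $-l$. Their images in $\Lambda$ satisfy the hypotheses of Theorem~\ref{thm:factor}. Let $g^\sigma_{rj}$ be the elements that the theorem provides for $f$. We claim that
\begin{equation}\label{E:claim}
\phi(z_1\cdots z_n)=\sum_{\sigma\in\Sigma}\sum_r\prod_{j=1}^n\phi_{g_{rj}^\sigma,\,m_j^\sigma}(z_j)\qquad\text{for all }z_j\in R .
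\end{equation}
It is enough to check this for homogeneous $z_j=x_jt^{l_j}$. The summand indexed by $\sigma$ vanishes unless $\sigma$ is the class of $(-l_1,\dots,-l_n)$. If this class is not in $\Sigma$, both sides are zero. Otherwise exactly one $\sigma$ can contribute, and \eqref{E:claim} is the identity of Theorem~\ref{thm:factor} multiplied by $t^{(l_1+\dots+l_n-l)/q}$. Thus $\phi\in\cD_q^{(n)}(R)$.

\smallskip
\emph{(b) implies (c).} Let $m_1,\dots,m_n$ have sum $-l$. Let $\nu_j$ be the restricted weight congruent to $-\bar m_j$ modulo $q\Lambda$; it lies in $\Lambda_I$. Since $\bar l$ is restricted, we have $\sum_j\nu_j=\bar l+q\mu$ with $\mu\in\Lambda_I$ dominant. The map $\tilde\phi$ of Lemma~\ref{lemma:extend} satisfies $\tilde\phi(c_0a^q)=a$ for $a\in A_\mu$, so it is nonzero on $A_{\nu_1+\dots+\nu_n}$. By Theorem~\ref{thm:known}(a), there are $y_j\in A_{\nu_j}$ with
\[
\tilde\phi(y_1\cdots y_n)\ne0 .
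\]

Choose $l_j\in C\cap(-m_j+qM)$. Then $\bar l_j=\nu_j+q\mu_j$ with $\mu_j\in\Lambda_I$ dominant. Choose a nonzero $a_j\in A_{\mu_j}$, and put $z_j=y_ja_j^qt^{l_j}\in R$. By Lemma~\ref{lemma:extend}, we have $\phi(z_1\cdots z_n)\neq0$. By Lemma~\ref{lemma:homog}, there are homogeneous $\psi_j\in\cC_q(R)$, with degrees $m_j'$ adding up to $-l$, such that $\psi_j(z_j)\ne0$ for all $j$. In particular,
\[
m_j'\in m_j+qM\qquad\text{and}\qquad\tilde\psi_j(y_j)\ne0 .
\]
We show that $v(m_j')>-q$ for every $v\in\cV$.

The nonzero element $\tilde\psi_j(y_j)$ has weight $(\nu_j+\bar m_j')/q$, so this weight is dominant. Hence $\bar m_j'\succeq-\nu_j\succeq-\zeta$. This proves the inequality for the forms given by the simple coroots.

Now let $v$ be the primitive inward normal to a facet of $C$. There is $l'\in l_j+qM$ with $0\le v(l')<q$. Let $w$ be a lattice point in the relative interior of the facet. After adding a large multiple of $qw$, we may assume that $l'\in C$. Write $\bar l'=\nu_j+q\mu'$, and choose a nonzero $a\in A_{\mu'}$. Then
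\[
\psi_j(y_ja^qt^{l'})=a\,\tilde\psi_j(y_j)\,t^{(l'+m_j')/q}
\]
is a nonzero element of $R$. Therefore $l'+m_j'\in C$, and $v(m_j')\ge-v(l')>-q$.
\end{proof}

\subsection{The rounding criterion}

\begin{defn}
We say that $\Pi$ has the \emph{$n$-fold rounding property} if, for all $u_1,\dots,u_n\in M_\IR$ with sum zero, there are $u_j'\in\Pi\cap(u_j+M)$ with sum zero.
\end{defn}

\begin{thm}[Rounding Criterion]\label{thm:criterion}
The ring $R$ is $n$-diagonally $F$-regular if and only if $\Pi$ has the $n$-fold rounding property.
\end{thm}
\begin{proof}
Assume the rounding property. Let $\mathbb T$ be the compact torus $(M_\IR/M)^{n-1}$. The image of the map
\[
\Pi^n\longrightarrow\mathbb T\times M_\IR,\qquad(u_1,\dots,u_n)\longmapsto\big((u_1,\dots,u_{n-1}),\,u_1+\dots+u_n\big)
\]
is open and contains $\mathbb T\times\{0\}$. By compactness, it contains $\mathbb T\times U$ for some neighborhood $U$ of $0$. Consequently, condition (c) of Theorem~\ref{thm:level} holds whenever $-l/q\in U$.

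Let $c\in R$ be nonzero, and let $c_l\in R_l$ be one of its nonzero homogeneous components. Take $q$ so large that $\bar l\preceq\zeta$, that $-l/q\in U$, and that the degrees occurring in $c$ are distinct modulo $qM$. Theorem~\ref{thm:level} gives $\phi\in\cD_q^{(n)}(R)$ of degree $-l$ with $\phi(c_l)=1$. This map kills the other components of $c$, so $\phi(c)=1$.

Conversely, assume that $R$ is $n$-diagonally $F$-regular. Fix a basis of $M$, and let $K\subset M_\IR$ be the cube of vectors with all coordinates in $[-1,1]$. Choose $w\in M$ with $w+nK\subset C$, and put $l=nw$. Apply the hypothesis and Lemma~\ref{lemma:iterate} to a nonzero element of $R_l$. We find $q$ such that $\bar l\preceq\zeta$ and the conditions of Theorem~\ref{thm:level} hold.

Let $u_1,\dots,u_n\in M_\IR$ have sum zero. For $j<n$, choose $m_j\in M$ with $qu_j-m_j\in w+K$, and put $m_n=-l-\sum_{j<n}m_j$. Then $qu_n-m_n\in w+(n-1)K$. Hence $qu_j-m_j\in C$ for all $j$. Let $m_j'$ be as in Theorem~\ref{thm:level}(c), and set
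\[
u_j':=\frac{m_j'}q+\Big(u_j-\frac{m_j}q\Big).
\]
These vectors have sum zero, they lie in $\Pi+C=\Pi$, and $u_j'-u_j\in M$.
\end{proof}

\subsection{Cox rings and cones}

\begin{lemma}\label{lemma:basis}
If the nonzero elements of the set $\cV$ form part of a basis of $\Hom(M,\IZ)$, then $\Pi$ has the $n$-fold rounding property for all $n$.
\end{lemma}
\begin{proof}
Use such a basis as coordinates on $M_\IR$. For $j<n$, choose $u_j'\in u_j+M$ with all coordinates in $(-1,0]$. Then $u_n':=-\sum_{j<n}u_j'$ lies in $u_n+M$ and has nonnegative coordinates.
\end{proof}

\begin{cor}\label{cor:cox}
Let $I_1,\dots,I_s$ be disjoint nonempty sets of simple roots, and let $\gamma_i$ be the sum of the fundamental weights indexed by $I_i$. Then the ring
\[
\bigoplus_{m_1,\dots,m_s\ge0}A_{m_1\gamma_1+\dots+m_s\gamma_s}
\]
is diagonally $F$-regular. In particular, so is the Cox ring of every $G/P$.
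\end{cor}
\begin{proof}
Take $M=\IZ^s$ and $C=\IR_{\ge0}^s$. The nonzero elements of $\cV$ are the coordinate functions, so Lemma~\ref{lemma:basis} and Theorem~\ref{thm:criterion} apply. Cox rings are the case in which each $I_i$ has one element.
\end{proof}

\begin{cor}\label{cor:cones}
For a nonzero dominant weight $\lambda$, the following are equivalent.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $R(\lambda)$ is diagonally $F$-regular.
\item $R(\lambda)$ is $2$-diagonally $F$-regular.
\item $\lambda$ is a sum of distinct fundamental weights.
\end{enumerate}
\end{cor}
\begin{proof}
By Corollary~\ref{cor:cox}, (c) implies (a), and clearly (a) implies (b). To see that (b) implies (c), take $M=\IZ$ and $C=\IR_{\geq0}$. Then $\Pi=(-1/d,\infty)$, where $d$ is the maximum of $\langle\lambda,\alpha^\vee\rangle$ over the simple roots. The rounding property for the pair $(\frac12,-\frac12)$ forces $-\frac12\in\Pi$, that is, $d=1$.
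\end{proof}

\begin{example}
The hypothesis of Lemma~\ref{lemma:basis} is not necessary. Let $G=SL_4$, with fundamental weights $\varpi_1,\varpi_2,\varpi_3$, and let
\[
R=\bigoplus_{a,b\ge0}A_{a\varpi_1+(a+b)\varpi_2+b\varpi_3}.
\]
Here $\Pi$ is defined by $a>-1$, $b>-1$ and $a+b>-1$. Given $u_1,\dots,u_n$ with sum zero, choose $(a_j,b_j)\in(-1,0]^2$ congruent to $u_j$. Then $N_1=-\sum a_j$ and $N_2=-\sum b_j$ are nonnegative integers, and at most $N_1+N_2$ indices satisfy $a_j+b_j\le-1$. Distribute $N_1$ copies of $(1,0)$ and $N_2$ copies of $(0,1)$ among the $n$ vectors, so that each such index receives at least one. The resulting vectors lie in $\Pi$ and have sum zero. Thus $R$ is diagonally $F$-regular.
\end{example}

\begin{example}
A ring $R$ is \emph{diagonally $F$-split} if $\phi(1)=1$ for some $q$ and some $\phi\in\cD_q^{(2)}(R)$. Theorem~\ref{thm:level} with $c=1$ decides this property for the rings \eqref{E:defR}, extending the affine case of Payne's criterion \cite{Pay}. For $R(\lambda)$, with $d$ as above, the condition reads $d\lfloor q/2\rfloor<q$. Hence $R(\lambda)$ is diagonally $F$-split if and only if either $d=1$, or $d=2$ and $p$ is odd.
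\end{example}

\section{Symbolic Powers}\label{sec:symbolic}

For a radical ideal $J$ in a domain $R$, the symbolic power $J^{(N)}$ is the intersection of the ideals $\fp^NR_\fp\cap R$ over the minimal primes $\fp$ of $J$. The following result is due to Carvajal-Rojas and Smolkin \cite{CRS} for prime ideals. We include their argument, in a form that covers radical ideals.

\begin{prop}\label{prop:CRS}
Let $k$ have characteristic $p>0$, and let $R$ be a finitely generated, $n$-diagonally $F$-regular $k$-domain. If $J$ is a nonzero radical ideal whose minimal primes have height at most $h$, then $J^{(hn)}\subset J^n$.
\end{prop}
\begin{proof}
Let $\fp$ be a minimal prime of $J$. The residue field of $R_\fp$ is infinite, so $\fp R_\fp$ has a reduction $\mathfrak a$ generated by at most $h$ elements \cite[\S8.3]{HS}. Thus there is an integer $N_0$ with $\fp^{N+N_0}R_\fp\subset\mathfrak a^N$ for all $N$. We may use the same $N_0$ for all the minimal primes. Let $\fp^{[q]}$ be the ideal generated by the $q$-th powers of the elements of $\fp$. By the pigeonhole principle,
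\begin{equation}\label{E:pigeon}
\fp^{hq+N_0}R_\fp\subset\mathfrak a^{hq}\subset\fp^{[q]}R_\fp\qquad\text{for all }q .
\end{equation}
Every $\psi\in\cC_q(R)$ sends $\fp^{[q]}R_\fp$ into $\fp R_\fp$. Hence \eqref{E:pigeon} shows that $\psi(J^{(hq+N_0)})\subset J$.

Choose a nonzero $c\in J^{hn+N_0}$, and choose $\phi\in\cD_q^{(n)}(R)$ with $\phi(c^n)=1$. Write $q=an+b$ with $0\le b<n$. If $x\in J^{(hn)}$, then $z:=cx^a$ lies in $J^{(hq+N_0)}$, because $n(a+1)>q$. By \eqref{E:product},
\[
x=\phi(c^nx^q)=\phi(x^bz^n)=\sum_r\psi_{r1}(x^bz)\,\psi_{r2}(z)\cdots\psi_{rn}(z)\in J^n .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:symbolic}
Let $k$ have any characteristic, let $R$ be as in \eqref{E:defR}, and assume that $\Pi$ has the $n$-fold rounding property. If $J\subset R$ is a nonzero radical ideal whose minimal primes have height at most $h$, then $J^{(hn)}\subset J^n$.
\end{thm}
\begin{proof}
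The case $n=1$ is trivial. For $n\geq2$ and $k$ of positive characteristic, combine Theorem~\ref{thm:criterion} and Proposition~\ref{prop:CRS}. The polyhedron $\Pi$ depends only on the root system and on $M\to\Lambda$ and $C$. The case of characteristic zero therefore follows by reduction modulo $p$; see Appendix~\ref{sec:appendix}.
\end{proof}

By Lemma~\ref{lemma:basis}, the hypothesis holds for all $n$ for the rings of Corollary~\ref{cor:cox}. This proves the first assertion of Theorem~\ref{intro:symbolic}. The next proposition proves the second.

\begin{prop}\label{prop:failure}
Let $k$ have any characteristic, and let $\lambda$ be a dominant weight with $\langle\lambda,\alpha^\vee\rangle\ge2$ for some simple root $\alpha$. Then $R(\lambda)$ has a prime $\fp$ of height one with $\fp^{(2)}\not\subset\fp^2$.
\end{prop}
\begin{proof}
Let $Y=\operatorname{Proj}R(\lambda)$, and let $\varpi$ be the fundamental weight of $\alpha$. A nonzero $s\in A_\varpi$ defines a divisor on $Y$. This divisor is prime, since $\varpi$ is not a sum of two nonzero dominant weights. Its homogeneous ideal $\fp$ has height one and lies in positive degrees. Choose a nonzero $g\in A_{\lambda-2\varpi}$. Then $s^2g\in R(\lambda)$ vanishes to order at least two along the divisor, so $s^2g\in\fp^{(2)}$. It has degree one, so it does not lie in $\fp^2$.
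\end{proof}

\begin{rem}
Among generic determinantal rings, our results cover those defined by $2\times2$ minors, as does \cite{CRS}. The rings defined by larger minors degenerate to rings of the type in Corollary~\ref{cor:cox}. We do not know whether diagonal $F$-regularity lifts along this degeneration.
\end{rem}

\appendix
\section{Reduction to Positive Characteristic}\label{sec:appendix}

We complete the proof of Theorem~\ref{thm:symbolic} when $k$ has characteristic zero. The argument is the standard one; compare \cite{HH}.

The flag variety and its line bundles are defined over $\IZ$. For dominant $\lambda$, the module of sections of $L_\lambda$ is free of finite rank over $\IZ$ and commutes with base change \cite[II.8]{Jan}. Hence \eqref{E:defR} defines a ring $R_\IZ$ whose base change to any algebraically closed field $\kappa$ is the corresponding ring $R_\kappa$. The multiplication maps of Theorem~\ref{thm:known}(a) are surjective modulo every prime, hence over $\IZ$. Thus $R_\IZ$ is finitely generated.

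Let $x\in J^{(hn)}$. By prime avoidance, there is $s\in R$, lying in no minimal prime of $J$, with $sx\in J^{hn}$. Choose a finitely generated subring $D\subset k$ and an ideal $J_D\subset R_D:=R_\IZ\otimes D$ generating $J$, such that $s,x\in R_D$ and $sx\in J_D^{hn}$. After inverting a nonzero element of $D$, we may assume the following, by generic freeness and by the constructibility results of \cite[\S9]{EGA}.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The $D$-modules $N:=(J_D^n+xR_D)/J_D^n$ and $R_D/(J_D^n+xR_D)$ are free.
\item Every geometric fiber of $\Spec(R_D/J_D)\to\Spec D$ is reduced. Its components have codimension between $1$ and $h$ in the corresponding fiber of $\Spec R_D$, and $s$ vanishes identically on none of them.
\end{enumerate}

Let $\kappa$ be an algebraic closure of the residue field of $D$ at a maximal ideal. This field has positive characteristic. Put $J_\kappa=J_DR_\kappa$. By (ii), the ideal $J_\kappa$ is radical, and the image of $x$ lies in $J_\kappa^{(hn)}$. By the case already proved, this image lies in $J_\kappa^n$. By (i), we then have
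\[
N\otimes_D\kappa=(J_\kappa^n+xR_\kappa)/J_\kappa^n=0 .
\]
Since $N$ is free, it follows that $N=0$. Hence $x\in J^n$.

\begin{thebibliography}{HKV09}

\bibitem[And80]{And} H.~H. Andersen, \emph{The Frobenius morphism on the cohomology of homogeneous vector bundles on $G/B$}, Ann. of Math. (2) \textbf{112} (1980), 113--121.

\bibitem[BK05]{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progress in Mathematics, vol.~231, Birkh\"auser, 2005.

\bibitem[CRS20]{CRS} J.~Carvajal-Rojas and D.~Smolkin, \emph{The uniform symbolic topology property for diagonally $F$-regular algebras}, J. Algebra \textbf{548} (2020), 25--52.

\bibitem[ELS01]{ELS} L.~Ein, R.~Lazarsfeld, and K.~E. Smith, \emph{Uniform bounds and symbolic powers on smooth varieties}, Invent. Math. \textbf{144} (2001), 241--252.

\bibitem[Gro66]{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

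\bibitem[Hab80]{Hab} W.~J. Haboush, \emph{A short proof of the Kempf vanishing theorem}, Invent. Math. \textbf{56} (1980), 109--112.

\bibitem[HH02]{HH} M.~Hochster and C.~Huneke, \emph{Comparison of symbolic and ordinary powers of ideals}, Invent. Math. \textbf{147} (2002), 349--369.

\bibitem[HKV09]{HKV} C.~Huneke, D.~Katz, and J.~Validashti, \emph{Uniform equivalence of symbolic and adic topologies}, Illinois J. Math. \textbf{53} (2009), 325--338.

\bibitem[HS06]{HS} C.~Huneke and I.~Swanson, \emph{Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Series, vol.~336, Cambridge University Press, 2006.

\bibitem[Jan03]{Jan} J.~C. Jantzen, \emph{Representations of algebraic groups}, second ed., Math. Surveys and Monographs, vol.~107, Amer. Math. Soc., 2003.

\bibitem[LT97]{LT} N.~Lauritzen and J.~F. Thomsen, \emph{Frobenius splitting and hyperplane sections of flag manifolds}, Invent. Math. \textbf{128} (1997), 437--442.

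\bibitem[Pay09]{Pay} S.~Payne, \emph{Frobenius splittings of toric varieties}, Algebra Number Theory \textbf{3} (2009), 107--119.

\bibitem[Pol24]{Pol} T.~Polstra, \emph{Strong $F$-regularity and the uniform symbolic topology property}, preprint, 2024.

\bibitem[PST18]{PST} J.~Page, D.~Smolkin, and K.~Tucker, \emph{Symbolic and ordinary powers of ideals in Hibi rings}, preprint, 2018.

\bibitem[RR85]{RR} S.~Ramanan and A.~Ramanathan, \emph{Projective normality of flag varieties and Schubert varieties}, Invent. Math. \textbf{79} (1985), 217--224.

\bibitem[Smo20]{Smo1} D.~Smolkin, \emph{A new subadditivity formula for test ideals}, J. Pure Appl. Algebra \textbf{224} (2020), 1132--1172.

\bibitem[Smo24]{Smo2} D.~Smolkin, \emph{Diagonal $F$-splitting and symbolic powers of ideals}, \'Epijournal G\'eom. Alg\'ebrique \textbf{8} (2024).

\bibitem[VP72]{VP} E.~B. Vinberg and V.~L. Popov, \emph{On a class of quasihomogeneous affine varieties}, Math. USSR Izv. \textbf{6} (1972), 743--758.

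\end{thebibliography}
\end{document}
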